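# A short proof that divergence-free concentrations come from vanishing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo-Rabasa, Nobili and Violo proved that every concentration allowed by the vanishing mass theorem is generated by divergence-free matrix fields supported on sets of vanishing volume. Their proof combines the characterization of $\mathcal A$-free Young measures with a filling construction based on Arens–Eells duality. We give a short, self-contained proof of the full theorem that uses neither. It produces smooth fields. After three formulas are changed, it also covers symmetric fields, to which the original method does not apply.

## 1. The theorem

Let $d\ge2$ and $m\ge1$. Let $E$ be $\mathbb R^{m\times d}$ or $\mathbb R^{d\times d}_{\rm sym}$, with the Euclidean norm and unit sphere $S$. The cone
$$\Lambda=\{X\in E:\operatorname{rank}X<d\}$$
spans $E$, because it contains the rank-one matrices of $E$. The divergence acts row by row. Supports are taken relative to the domain of a field, and $|U|$ is the volume of a set $U$.

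For a finite measure $\sigma$ on $S$, write $\bar\sigma=\int A\,d\sigma(A)$. A probability measure on $S$ is a *$\Lambda$-superposition* if it has the form $\int_\Lambda\nu_X\,d\pi(X)$, where $\pi$ and the $\nu_X$ are probability measures and $\bar\nu_X=X$ for $\pi$-a.e. $X$.

For $V\in L^1(\Omega;E)$, let $\boldsymbol\Theta_V$ be the image of $|V|\,dx$ under $x\mapsto(x,V(x)/|V(x)|)$. This is a measure on $\overline\Omega\times S$. Its marginal on $S$ is denoted by $\Theta_V$.

**Theorem.** *Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $\lambda$ be a probability measure on $\overline\Omega$ with $\lambda(\partial\Omega)=0$. Let $(\mu_x)$ be a weakly $\lambda$-measurable family of probability measures on $S$ such that*

- (i) *$\operatorname{div}(\bar\mu_x\lambda)=0$ in $\mathcal D'(\Omega)$;*
- (ii) *$\mu_x$ is a $\Lambda$-superposition for $\lambda$-a.e. $x$.*

*Then there are divergence-free fields $V_n\in C^\infty(\Omega;E)$ and open sets $G_n\subset\Omega$ with*
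$$\|V_n\|_{L^1}=1,\qquad \operatorname{spt}V_n\subset G_n,\qquad |G_n|\to0,\qquad \boldsymbol\Theta_{V_n}\overset{*}{\rightharpoonup}\lambda\otimes\mu_x\ \text{ on }\overline\Omega\times S.$$
*Moreover, $\partial\Omega\subset\partial G_n$, and $\Omega\cap\partial G_n$ is a compact smooth hypersurface.*

### Previous results

Gennaioli and Rindler [5] proved the $L^1$ form of Bouchitté's vanishing mass conjecture [3]: the limiting distribution of directions of an $L^1$-normalized divergence-free sequence that tends to zero in measure is a $\Lambda$-superposition. By localization, (i) and (ii) are necessary conditions in the Theorem [2].

If one only asks that $V_n\to0$ in measure, their sufficiency follows from the convexity theorem of Kirchheim and Kristensen [7] and the characterization of $\mathcal A$-free Young measures by Arroyo-Rabasa [1]. See also [8, 11] for that characterization, and [5, Theorem 1.7] for the averaged statement.

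The Theorem itself is the main result of Arroyo-Rabasa, Nobili and Violo [2], for $E=\mathbb R^{m\times d}$, $m\ge d$, connected $\Omega$ and $V_n\in L^1$. Theirs is the only proof I know of. It takes a generating sequence from [1, 7] and truncates it. The resulting divergence is decomposed into countably many dipoles by a multiscale refinement of Arens–Eells duality. The dipoles are joined by almost geodesic polygons, and each segment is thickened to a double cone. As explained in [2, Section 5], this argument fails for symmetric fields, the setting of Bouchitté's original conjecture.

### What is new

The main contribution is the proof in Sections 2–4. It uses only textbook facts, such as the Hahn–Banach and Sard theorems. It needs no Young measure theory, truncation, optimal transport or sets of finite perimeter. The sharp filling lemma of [2], which has independent interest, is neither used nor reproved. The symmetric case (Section 5) and the smoothness of $V_n$ also appear to be new.

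The idea is to impose small support already in the problem on a cube with constant boundary values, where it costs a single lamination. Copies of these fields are then inserted into a smoothed version of $\bar\mu_x\lambda$. The mismatch on each cube is itself divergence-free, so cutting off its potential moves it into a thin collar. Every field in the construction is exactly divergence-free, so nothing has to be repaired.

Several ingredients are borrowed, and all are proved here. The separation scheme goes back to Kinderlehrer and Pedregal [6]. Lemma 2 and the idea of its proof are due to Kirchheim and Kristensen [7]. Step 1 of Proposition 3 follows [5, Proposition 2.2]. Lemma 4 uses Poincaré's homotopy formula. Lemma 5 is a form of de Rham's regularization [10]; compare [9].

## 2. The problem on a cube

In Sections 2–4 we take $E=\mathbb R^{m\times d}$.

We identify functions on $S$ with their positively 1-homogeneous extensions, so that $\langle\Theta_V,f\rangle=\int f(V)\,dx$. Let $\mathcal F$ be the set of positively 1-homogeneous, 1-Lipschitz functions on $E$, and put
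$$\|\sigma\|_*=\sup_{f\in\mathcal F}\langle\sigma,f\rangle .$$
The set $\mathcal F$ is compact in $C(S)$, and its multiples are all the Lipschitz functions on $S$. Hence $\|\cdot\|_*$ induces the weak-$*$ topology on the cone $\mathcal M^+(S)$ of positive measures. Testing with linear functions gives $|\bar\sigma|\le\|\sigma\|_*$.

Let $Q=(-\frac12,\frac12)^d$. A *cube* is a set $z+hQ$ with $h>0$. A *cell* is a smooth divergence-free field $W:Q\to E$ that equals a constant $[W]$ near $\partial Q$. A compactly supported divergence-free field has integral zero, as one sees by testing with the coordinate functions. Therefore
$$[W]=\int_QW\,dx=\overline{\Theta_W}.$$

For a smooth matrix field $M$ and a smooth vector field $a$, define
$$\mathcal B(M,a)_{ij}=\partial_k\,(M_{ij}a_k-M_{ik}a_j),$$
with summation over repeated indices. This field is divergence-free, because the bracket is skew in $j,k$.

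**Lemma 1 (lamination).** *Let $W_0,W_1$ be cells with $[W_1]-[W_0]\in\Lambda$. Let $t_0,t_1>0$ with $t_0+t_1=1$, and let $\varepsilon>0$. Then there is a cell $W$ with*
$$[W]=\sum_i t_i[W_i],\qquad \Big\|\Theta_W-\sum_i t_i\Theta_{W_i}\Big\|_*\le\varepsilon,\qquad |\operatorname{spt}W|\le\sum_i t_i|\operatorname{spt}W_i|+\varepsilon .$$

*Proof.* Put $A=\sum t_i[W_i]$ and $X=[W_1]-[W_0]$, and choose a unit vector $\xi$ with $X\xi=0$. Let $\delta>0$ be small. Mollifying a sawtooth gives a smooth 1-periodic function $H$ with $|H'|\le1$, such that $H'=-t_1$ on $I_0$ and $H'=t_0$ on $I_1$. Here $I_i\subset(0,1)$ is an open interval of length greater than $t_i-\delta$. Let $\chi\in C_c^\infty(Q;[0,1])$ equal 1 on a cube $Q'$ of volume $1-\delta$. Consider the cell
$$Z=A+\mathcal B\big(n^{-1}\chi H(n\,x\cdot\xi)X,\ \xi\big)=A+\chi H'(n\,x\cdot\xi)X+O(1/n).\tag{1}$$

The error term vanishes on $Q'$. So $Z=[W_i]$ on the open set
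$$U_i=\{x\in Q':n\,x\cdot\xi\in I_i+\mathbb Z\}.$$
As $n\to\infty$, $|U_i|\to|Q'||I_i|>t_i-2\delta$. Fix $n$ so large that $|U_i|>t_i-2\delta$ and $|Z|\le|A|+|X|+1$.

Choose finitely many disjoint cubes in $U_i$, of total volume $v_i>t_i-2\delta$. On each such cube $z+hQ$, replace $Z$ by $W_i((x-z)/h)$. The result is a cell $W$ with $[W]=A$. We have $|v_i-t_i|<2\delta$, and the rest of $Q$ has volume less than $4\delta$. Thus $\Theta_W-\sum v_i\Theta_{W_i}$ has mass $O(\delta)$, and $|\operatorname{spt}W|\le\sum v_i|\operatorname{spt}W_i|+4\delta$. Take $\delta$ small enough. ∎

A function on $E$ is *$\Lambda$-convex* if it is convex on every line with direction in $\Lambda$.

**Lemma 2 (Kirchheim–Kristensen).** *If $g\in\mathcal F$ is $\Lambda$-convex and $X\in\Lambda$, then there is a linear function $\ell\le g$ with $\ell(X)=g(X)$.*

*Proof.* Let $Y\in\Lambda$ and $A\in E$. On $[0,\infty)$, the function $t\mapsto g(A+tY)-tg(Y)$ is convex, and its absolute value is at most $|A|$. It is therefore nonincreasing, and
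$$g_Y(A):=\lim_{t\to\infty}\big(g(A+tY)-tg(Y)\big)\le g(A).$$
The function $g_Y$ is again $\Lambda$-convex and belongs to $\mathcal F$. Shifting $t$ shows that
$$g_Y(A+sY)=g_Y(A)+s\,g(Y)\qquad(A\in E,\ s\in\mathbb R).$$
Also, if $g(A+sY')=g(A)+sc$ for all $A$ and $s$, then $g_Y$ satisfies the same identity.

Apply this operation successively along a list $Y_1=X,Y_2,\dots,Y_p$ in $\Lambda$ that spans $E$. The final function $\ell\le g$ satisfies $\ell(0)=0$ and $\ell(A+sY_i)=\ell(A)+sc_i$ for all $A,s,i$, with $c_1=g(X)$. So $\ell$ is linear and $\ell(X)=g(X)$. ∎

Let $\mathcal T$ be the set of $\sigma\in\mathcal M^+(S)$ such that, for every $\varepsilon>0$, some cell $W$ satisfies
$$\|\Theta_W-\sigma\|_*\le\varepsilon,\qquad|\operatorname{spt}W|\le\varepsilon.\tag{2}$$

**Proposition 3.** *The set $\mathcal T$ is a weak-$*$ closed convex cone. It contains every $\nu\in\mathcal M^+(S)$ with $\bar\nu\in\Lambda$.*

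*Proof. Step 1: $\mathcal T$ is a closed convex cone.* Closedness and invariance under nonnegative multiples follow from the definition. Let $\sigma,\sigma'\in\mathcal T$. Choose $W$ for $\sigma$ as in (2). Then choose $W'$ for $\sigma'$, with $\varepsilon/(1+\|W\|_\infty)$ in place of $\varepsilon$. For $f\in\mathcal F$,
$$\int_Q|f(W+W')-f(W)-f(W')|\le2\int_{\operatorname{spt}W'}|W|\le2\varepsilon.$$
So $W+W'$ satisfies (2) for $\sigma+\sigma'$, with $4\varepsilon$ in place of $\varepsilon$.

*Step 2: if $W$ is a cell with $[W]\in\Lambda$, then $\Theta_W\in\mathcal T$.* Apply Lemma 1 with $W_0=0$, $W_1=W/\varepsilon$ and $t_1=\varepsilon$. It gives a cell $W'$ with $\|\Theta_{W'}-\Theta_W\|_*\le\varepsilon$ and $|\operatorname{spt}W'|\le2\varepsilon$.

*Step 3: separation.* Suppose that $\bar\nu\in\Lambda$ but $\nu\notin\mathcal T$. By Hahn–Banach there is $f\in C(S)$ with
$$\langle\nu,f\rangle<0\le\langle\sigma,f\rangle\qquad\text{for all }\sigma\in\mathcal T.$$
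After replacing $f$ by a slightly larger Lipschitz function and rescaling, we may assume $f\in\mathcal F$. Put
$$g(A)=\inf\Big\{\int_Qf(W)\,dx:\ W\text{ a cell},\ [W]=A\Big\}.$$
Constant cells give $g\le f$, and Step 2 gives $g\ge0$ on $\Lambda$. In particular $g(0)=0$. Adding constants to cells shows that $g(A)\le g(A')+|A-A'|$, so $g$ is finite and 1-Lipschitz. It is positively 1-homogeneous by scaling, and $\Lambda$-convex by Lemma 1. Lemma 2 with $X=\bar\nu$ now gives the contradiction
$$\langle\nu,f\rangle\ge\langle\nu,\ell\rangle=\ell(\bar\nu)=g(\bar\nu)\ge0.\qquad∎$$

As a closed convex cone, $\mathcal T$ is an intersection of half-spaces $\{\sigma:\langle\sigma,f\rangle\ge0\}$ with $f\in C(S)$. Hence *any integral of elements of $\mathcal T$ against a positive measure lies in $\mathcal T$*, provided it has finite mass. In particular, $\mathcal T$ contains every $\Lambda$-superposition.

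## 3. Cutting off and smoothing

**Lemma 4 (cutting off).** *For each $\eta\in(0,1)$ there is $C_\eta\ge1$ with the following property. For every divergence-free $e\in C^\infty(\overline Q;E)$ there is a divergence-free $\tilde e\in C^\infty(\overline Q;E)$ with*
$$\tilde e=e\ \text{ near }\partial Q,\qquad|\operatorname{spt}\tilde e|\le\eta,\qquad\|\tilde e\|_\infty\le C_\eta\|e\|_\infty.$$

*Proof.* The field $M(x)=\int_0^1t^{d-2}e(tx)\,dt$ is divergence-free and satisfies $|M|\le\|e\|_\infty$. Moreover,
$$\mathcal B(M,x)=(x\cdot\nabla)M+(d-1)M=\int_0^1\frac{d}{dt}\big(t^{d-1}e(tx)\big)\,dt=e.\tag{3}$$
Fix $\chi\in C_c^\infty(Q;[0,1])$ equal to 1 on a cube of volume $1-\eta$, and take
$$\tilde e=\mathcal B\big((1-\chi)M,x\big)=(1-\chi)e-(x\cdot\nabla\chi)M+(M\nabla\chi)\otimes x.\qquad∎$$

A *test pair* $(\varphi,f)$ consists of a 1-Lipschitz function $\varphi:\mathbb R^d\to[-1,1]$ and a function $f\in\mathcal F$. The products $\varphi(x)f(A)$ span a dense subspace of $C(\overline\Omega\times S)$.

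**Lemma 5 (smoothing).** *Assume the hypotheses of the Theorem, and let $0<\varepsilon\le\frac12$. There are a weak-$*$ continuous family $(\sigma_z)_{z\in\Omega}$ in $\mathcal T$ and a divergence-free field $b\in C^\infty\cap L^1(\Omega;E)$ such that*
$$\int_\Omega\sigma_z(S)\,dz=1,\qquad\int_\Omega|b(z)-\bar\sigma_z|\,dz\le\varepsilon,\tag{4}$$
*and, for every test pair,*
$$\Big|\int_\Omega\varphi(z)\langle\sigma_z,f\rangle\,dz-\int_\Omega\varphi(x)\langle\mu_x,f\rangle\,d\lambda(x)\Big|\le\varepsilon.\tag{5}$$

*Proof.* Choose a smooth function $r\ge0$ on $\mathbb R^d$ with $\{r>0\}=\Omega$, for example a rapidly convergent sum of bump functions. Multiply it by a small constant so that $r\le\varepsilon$ and $|\nabla r|\le\varepsilon$. Then $r(x)\le\frac12\operatorname{dist}(x,\partial\Omega)$ in $\Omega$. Let $\rho\ge0$ be a smooth function of integral 1, supported in the unit ball. For $x\in\Omega$ write
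$$z=x+r(x)y,\qquad k(x,z)=r(x)^{-d}\rho(y),\qquad J=I+y\otimes\nabla r(x).$$
Thus $J$ is the Jacobian matrix of $x\mapsto x+r(x)y$. Define
$$\sigma_z=\int_\Omega k(x,z)\,\mu_x\,d\lambda(x),\qquad b(z)=\int_\Omega k(x,z)\,\bar\mu_xJ^{T}\,d\lambda(x).$$

We have $\sigma_z\in\mathcal T$ by (ii) and the remark after Proposition 3. If $z$ stays in a compact subset of $\Omega$, only points $x$ in a compact subset of $\Omega$ contribute, and there $r$ is bounded below. Hence $\sigma_z$ is continuous in $z$, and $b$ is smooth.

Each $k(x,\cdot)$ is a probability density on $\Omega$, supported within distance $\varepsilon$ of $x$. On its support, $|J-I|\le\varepsilon$. Since $|\bar\mu_x|\le1$ and $\lambda(\Omega)=1$, Fubini's theorem gives (4) and (5).

Finally, let $\psi\in C_c^\infty(\Omega)$. Then $\tilde\psi(x)=\int\rho(y)\psi(x+r(x)y)\,dy$ also belongs to $C_c^\infty(\Omega)$. By the chain rule and (i),
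$$\int b\,\nabla\psi\,dz=\iint\rho(y)\,\bar\mu_xJ^T\nabla\psi(x+r(x)y)\,dy\,d\lambda(x)=\int\bar\mu_x\nabla\tilde\psi\,d\lambda=0.\qquad∎$$

## 4. Proof of the Theorem

Fix $\eta\in(0,\frac12)$, put $\varepsilon=\eta/C_\eta\le\eta$, and take $\sigma_z$ and $b$ from Lemma 5. The constants in $O(\cdot)$ below depend only on $|\Omega|$.

**Construction.** Choose a compact set $K\subset\Omega$ with
$$\int_{\Omega\setminus K}\big(1+|b(z)|+\sigma_z(S)\big)\,dz\le\varepsilon.\tag{6}$$
Take a grid so fine that each closed grid cube meeting $K$ lies in $\Omega$ and has diameter at most $\varepsilon$, and $b$ oscillates by at most $\varepsilon$ on it. Let $P=z_P+hQ$ range over the interiors of these finitely many cubes. The remainder $R=\Omega\setminus\bigcup P$ lies in $\Omega\setminus K$, up to a null set.

The average $\sigma_P=|P|^{-1}\int_P\sigma_z\,dz$ belongs to $\mathcal T$. Choose a cell $W_P$ that satisfies (2) for $\sigma_P$. Apply Lemma 4 to the mismatch
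$$e_P(y)=b(z_P+hy)-[W_P],$$
and define
$$V=b\ \text{ on }R,\qquad V(z_P+hy)=W_P(y)+\tilde e_P(y)\ \text{ for }y\in Q.$$
Near each $\partial P$ we have $V=b$. So $V$ is smooth, integrable and divergence-free in $\Omega$, and
$$|\operatorname{spt}V|\le|R|+(\varepsilon+\eta)|\Omega|=O(\eta).\tag{7}$$

**The concentration.** Since $|[W_P]-\bar\sigma_P|\le\varepsilon$ and $b$ oscillates by at most $\varepsilon$ on $P$,
$$\|e_P\|_\infty\le2\varepsilon+\frac1{|P|}\int_P|b(z)-\bar\sigma_z|\,dz.$$
By (4) and the choice of $\varepsilon$, it follows that
$$\sum_P|P|\,\|\tilde e_P\|_\infty\le C_\eta(2|\Omega|+1)\varepsilon=O(\eta).\tag{8}$$
Testing (2) with $|\cdot|\in\mathcal F$ also gives $\sum_P|P|\,\|W_P\|_{L^1(Q)}\le1+\varepsilon|\Omega|$. Hence, for every test pair,
$$\begin{aligned}
\int_\Omega\varphi\,f(V)\,dz
&=\sum_P|P|\int_Q\varphi(z_P+hy)f(W_P(y))\,dy+O(\eta)&&\text{by (6), (8)}\\
&=\sum_P|P|\,\varphi(z_P)\langle\sigma_P,f\rangle+O(\eta)&&\text{by (2), }\operatorname{diam}P\le\varepsilon\\
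&=\int_\Omega\varphi(z)\langle\sigma_z,f\rangle\,dz+O(\eta)&&\text{by (4), (6), }\operatorname{diam}P\le\varepsilon\\
&=\int_\Omega\varphi(x)\langle\mu_x,f\rangle\,d\lambda(x)+O(\eta)&&\text{by (5).}
\end{aligned}$$
Taking $\varphi=1$ and $f=|\cdot|$ gives $\|V\|_{L^1}=1+O(\eta)$. By density, $\boldsymbol\Theta_V\overset{*}{\rightharpoonup}\lambda\otimes\mu_x$ as $\eta\to0$.

**The open set.** Let $U=\Omega\setminus\operatorname{spt}V$. Choose $\zeta\in C_c^\infty(U)$ equal to 1 on a set of volume at least $|U|-\eta$. By Sard's theorem, $\zeta$ has a regular value $c\in(0,1)$. Put
$$G=\{x\in\Omega:\zeta(x)<c\}.$$
This open set contains $\operatorname{spt}V$, and $|G|=O(\eta)$ by (7). Its relative boundary $\Omega\cap\partial G=\{\zeta=c\}$ is a compact smooth hypersurface. Since $\Omega\setminus G$ is compact, $\partial\Omega\subset\partial G$.

The fields $V/\|V\|_{L^1}$ and the sets $G$, along a sequence $\eta\to0$, have all the required properties. ∎

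This completes the proof for $E=\mathbb R^{m\times d}$, and in particular of the main theorem of [2].

## 5. Symmetric fields

Now let $E=\mathbb R^{d\times d}_{\rm sym}$. Lemma 2, Proposition 3 and Section 4 use only the fact that $\Lambda$ spans $E$ and the statements of Lemmas 1, 4 and 5. It therefore suffices to change the formula in each of these three lemmas.

We use Beltrami stress functions. For a symmetric field $N$ and a vector field $a$, put
$$\Psi_{ikjl}=N_{ij}a_ka_l-N_{kj}a_ia_l-N_{il}a_ka_j+N_{kl}a_ia_j,\qquad\mathcal B^s(N,a)_{ij}=\partial_k\partial_l\Psi_{ikjl}.$$
Since $\Psi_{ikjl}=\Psi_{jlik}=-\Psi_{iklj}$, the field $\mathcal B^s(N,a)$ is symmetric and divergence-free.

**Lemma 1.** Subtract a constant from $H$ so that it has a periodic primitive $H_1$. Since $X\xi=0$ and $X=X^T$,
$$A+\mathcal B^s\big(n^{-2}\chi H_1(n\,x\cdot\xi)X,\ \xi\big)=A+\chi H'(n\,x\cdot\xi)X+O(1/n),$$
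with no error on $Q'$. Use this cell in place of (1).

**Lemma 4.** We use a second-order homotopy formula; compare [4]. Keep $M$, and put $N(x)=\int_0^1t^{d-1}M(tx)\,dt$. Both fields are symmetric, divergence-free and bounded by $\|e\|_\infty$, and $(x\cdot\nabla)N+dN=M$. For $a=x$, differentiating the four terms of $\Psi$ gives
$$\begin{aligned}
\partial_l\Psi_{ikjl}&=x_k(M+N)_{ij}-x_i(M+N)_{kj}-(N_{ik}x_j+N_{ij}x_k)+(N_{ki}x_j+N_{kj}x_i)\\
&=M_{ij}x_k-M_{kj}x_i.
\end{aligned}$$
By (3), $\mathcal B^s(N,x)=e^T=e$. Take $\tilde e=\mathcal B^s((1-\chi)N,x)$. It equals $e$ near $\partial Q$ and vanishes on the cube where $\chi=1$. Explicitly,
$$\tilde e_{ij}=(1-\chi)e_{ij}-\partial_k\chi\,\partial_l\Psi_{ikjl}-\partial_l\chi\,\partial_k\Psi_{jlik}-(\partial_k\partial_l\chi)\,\Psi_{ikjl}.$$
By the preceding identity, $\|\tilde e\|_\infty\le C_\eta\|e\|_\infty$.

**Lemma 5.** Take $\rho(y)=\phi(|y|^2)$ with $\phi$ smooth, and put $\rho_1(y)=\frac12\int_{|y|^2}^\infty\phi(s)\,ds$. Then $\rho_1$ is smooth and supported in the unit ball, and $\nabla\rho_1=-y\rho$. Keep $\sigma_z$. Writing $r=r(x)$, define
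$$b(z)=\int_\Omega r^{-d}\Big(\rho(y)\,J\bar\mu_xJ^T+\rho_1(y)\,r\,(\bar\mu_x:D^2r)\,I\Big)\,d\lambda(x).$$
This field is symmetric, and it is smooth as before. If $\|r\|_{C^2}\le1$, then $\int|b-\bar\sigma_z|\,dz\le C\|r\|_{C^2}$, with $C$ depending only on $d$ and $\rho$. So (4) holds once $r$ is multiplied by a small enough constant.

For $u\in C_c^\infty(\Omega;\mathbb R^d)$, the field $\tilde u(x)=\int\rho(y)J^Tu(x+ry)\,dy$ belongs to $C_c^\infty(\Omega;\mathbb R^d)$, and
$$D\tilde u(x)=\int\rho(y)\,J^TDu(x+ry)\,J\,dy+D^2r\int\rho(y)\,y\cdot u(x+ry)\,dy.$$
After an integration by parts, the last integral equals $r\int\rho_1(y)(\operatorname{div}u)(x+ry)\,dy$. Therefore, by (i),
$$\int b:Du\,dz=\int\bar\mu_x:D\tilde u\,d\lambda=0.$$
So $b$ is divergence-free, and the Theorem holds for symmetric fields. ∎
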